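# An elementary proof of the Hirshberg–Phillips obstruction for homomorphisms between homogeneous C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirshberg and Phillips answered a 1993 question of Blackadar by proving that a homomorphism $C(S^{2n})\to C(S^{2k},\mathcal K)$ of rank $d$ can be injective on $K_0$ only if $n\le k\le n+d-1$. We give a short proof. Partitions of unity show that, up to homotopy and stabilization, every such homomorphism is a smooth direct summand of a diagonal one. The theorem then follows from the Cayley–Hamilton identity for a $d\times d$ curvature matrix.

## 1. Introduction

Homomorphisms are \*-homomorphisms, not necessarily unital. We write $\mathcal K$ for the compact operators on a separable infinite-dimensional Hilbert space.

**Theorem** (Hirshberg–Phillips [HP, Theorem 4.1]). *Let $n,k,d,r$ be positive integers with $k\notin\{n,n+1,\dots,n+d-1\}$. Let*
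$$\varphi\colon C(S^{2n},M_r)\to C(S^{2k},\mathcal K)$$
*be a homomorphism such that $\varphi(1)$ has rank $dr$. Then $\varphi_*$ vanishes on the subgroup $\widetilde K^0(S^{2n})\cong\mathbb Z$ of rank zero classes, so it is not injective on $K_0$. In particular, no unital homomorphism $C(S^{2n},M_r)\to C(S^{2k},M_{dr})$ is injective on $K_0$.*

### Previous work

Blackadar [B, Question 3.16] asked whether a unital homomorphism $C(S^{2n},M_{2n})\to C(S^{4n},M_{4n})$ can be injective on $K_0$. The theorem says no for $n>1$. His suspension construction [B, p. 34] gives homomorphisms injective on $K_0$ whenever $n\le k\le n+d-1$, so the theorem is sharp. Dădărlat and Némethi [DN] treated the stable range, where $d$ is large compared with $k$.

The only previous proof that I know is the one in [HP]. It builds a universal class in the representable K-theory of the space of all rank $d$ representations of $C(S^{2n})$, and computes the rational cohomology ring of that space. The central step is to show that splitting the representations into eigenlines loses no rational cohomology [HP, §§4.1–4.3]. That step uses the cohomology of flag manifolds, the cohomology of quotients by finite groups, and the Vietoris–Begle theorem.

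### What is new

The contribution here is the proof. We never split $\varphi$ into eigenlines. Instead we embed it, after a homotopy, in a larger diagonal homomorphism (Lemma 1). This takes only partitions of unity and functional calculus. The Chern character can then be computed directly on the sphere (Lemma 2).

The proof therefore uses no space of representations, representable K-theory, flag manifolds, symmetric group invariants, Čech cohomology or Vietoris–Begle theorem. It uses no result of [HP].

One idea does come from [HP]: a degree $d$ recurrence makes the relevant class decomposable, and hence zero on a sphere. Lemma 2(c) is a version for differential forms of their recurrence [HP, Lemma 4.15].

### Standard facts

Apart from basic properties of $K_0$ and the de Rham cohomology of spheres, we use two textbook facts.

* **Chern–Weil theory** [MS, Appendix C]. Let $P$ be a smooth projection-valued function on a closed manifold. Its range bundle has a connection with curvature $R_P=P\,\mathrm dP\,\mathrm dP$. The forms $\operatorname{tr}R_P^j$ and the coefficients of the characteristic polynomial of $R_P$ are closed. Up to a nonzero constant depending only on $j$, the form $\operatorname{tr}R_P^j$ represents $\operatorname{ch}_j[P]$, the degree $2j$ part of the Chern character. We use the convention $R_P^0=P$.

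* **Bott periodicity** [K, Chapter V, §3]. The group $\widetilde K^0(S^{2k})$ is infinite cyclic, and $\operatorname{ch}_k$ is injective on it.

## 2. Embedding in a diagonal homomorphism

Let $X=S^{2k}$ and $Y=S^{2n}$, regarded as unit spheres in Euclidean spaces. For a homomorphism $\varphi\colon C(Y)\to C(X,M_m)$, write $\varphi_x(f)=\varphi(f)(x)$. A *smooth diagonal homomorphism* is a map
$$\Delta\colon C(Y)\to C(X,M_N),\qquad \Delta(f)=\operatorname{diag}(f\circ g_1,\dots,f\circ g_N),$$
where $g_1,\dots,g_N\colon X\to Y$ are smooth.

**Lemma 1.** *Let $\varphi\colon C(Y)\to C(X,M_m)$ be a homomorphism with $\varphi(1)$ of rank $d$. There are a smooth diagonal homomorphism $\Delta$ and a smooth rank $d$ projection $p$ commuting with its image, such that $f\mapsto p\Delta(f)$ induces the same map $K^0(Y)\to K^0(X)$ as $\varphi$.*

*Proof.* On the range of $\varphi_x(1)$, the representation $\varphi_x$ is a direct sum of $d$ point evaluations. Let $Z_x\subset Y$ be the finite set of points that occur, so that $\|\varphi_x(f)\|=\max_{Z_x}|f|$. The set
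$$Z=\{(x,y): y\in Z_x\}=\{(x,y): |f(y)|\le\|\varphi_x(f)\|\text{ for all } f\in C(Y)\}$$
is closed in $X\times Y$, hence compact.

*Step 1: merge nearby eigenvalues.* For each $a\in X$, choose a continuous map $u_a\colon Y\to\mathbb R^{2n+1}$ that satisfies $|u_a(y)-y|<1$ and is locally constant on an open set $O_a\supset Z_a$. For example, take
$$u_a(y)=y+\sum_{z\in Z_a}\theta_z(y)(z-y),$$
where the $\theta_z\colon Y\to[0,1]$ are bump functions with small disjoint supports and $\theta_z=1$ near $z$.

Since $Z$ is compact, $U_a=\{x: Z_x\subset O_a\}$ is an open neighbourhood of $a$. Choose a finite smooth partition of unity $(\rho_a)$ on $X$ with $\operatorname{supp}\rho_a\subset U_a$, and put
$$G(x,y)=\sum_a\rho_a(x)u_a(y),\qquad g=G/|G|.$$
As $|G(x,y)-y|<1$, the segment from $y$ to $G(x,y)$ misses $0$. So $g\colon X\times Y\to Y$ is well defined, smooth in $x$, and homotopic to $(x,y)\mapsto y$. Consequently $\varphi$ is homotopic to the homomorphism $\varphi'$ given by
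$$\varphi'_x(f)=\varphi_x\big(f\circ g(x,\cdot)\big).$$

If $(x,y)\in Z$, then for each $a$ either $x\notin\operatorname{supp}\rho_a$ or $y\in O_a$. Hence $(x,y)$ has a product neighbourhood on which $g$ does not depend on its second variable. By compactness of $Z$, there is $\delta>0$ such that
$$g(x',y')=g(x',y)\quad\text{whenever }(x,y)\in Z,\ |x'-x|<\delta,\ |y'-y|<\delta.\tag{1}$$

*Step 2: embed.* We adapt the usual embedding of a vector bundle in a trivial bundle. Choose points $y_1,\dots,y_L\in Y$ and real functions $h_1,\dots,h_L\in C(Y)$ such that $\sum_s h_s^2=1$ and $h_s(y)=0$ for $|y-y_s|\ge\delta$. Let $\Delta$ be the smooth diagonal homomorphism built from the maps $g(\cdot,y_s)$, each repeated $m$ times. Let $w$ be the block column with entries $\varphi(h_1),\dots,\varphi(h_L)$. Then $w^*w=\varphi(1)=\varphi'(1)$, so $q=ww^*$ is a projection of rank $d$.

Let $|x'-x|<\delta$ and $f\in C(Y)$. By (1),
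$$f(g(x',y_s))\,h_s(y)=h_s(y)\,f(g(x',y))\qquad\text{for all } y\in Z_x.$$
Applying $\varphi_x$ to both sides, as functions of $y$, gives
$$\Delta_{x'}(f)\,w(x)=w(x)\,\varphi_x\big(f\circ g(x',\cdot)\big).\tag{2}$$
Thus the range of $q(x)$ is invariant under the \*-algebra $\Delta_{x'}(C(Y))$. Therefore
$$q(x)\text{ commutes with }\Delta_{x'}(C(Y))\quad\text{whenever }|x'-x|<\delta.\tag{3}$$
Taking $x'=x$ in (2) gives $q\Delta(f)=w\varphi'(f)w^*$. So $q\Delta$, $\varphi'$ and $\varphi$ induce the same map on $K_0$.

*Step 3: smooth the projection.* Choose a finite smooth partition of unity $(\sigma_i)$ on $X$ and points $x_i$ such that $|x-x_i|<\delta$ and $\|q(x)-q(x_i)\|<\frac12$ for $x\in\operatorname{supp}\sigma_i$. Put $b(x)=\sum_i\sigma_i(x)q(x_i)$. Then $b$ is smooth and self-adjoint, and $\|b-q\|<\frac12$. By (3), $b$ commutes with the image of $\Delta$. Hence
$$p_t=\chi_{(1/2,\infty)}\big((1-t)q+tb\big),\qquad 0\le t\le1,$$
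is a continuous path of projections commuting with the image of $\Delta$, with $p_0=q$. The projection $p=p_1$ has rank $d$, and it is smooth by the Cauchy integral formula. The maps $p_t\Delta$ form a homotopy from $q\Delta$ to $p\Delta$. ∎

## 3. The curvature computation

Fix $\Delta$ and $p$ as in Lemma 1, and put $R=p\,\mathrm dp\,\mathrm dp$. For a differential form $\omega$ on $Y$ and $j\geq 0$, define
$$\Delta(\omega)=\operatorname{diag}(g_1^*\omega,\dots,g_N^*\omega),\qquad \tau_j(\omega)=\operatorname{tr}\big(R^j\Delta(\omega)\big).$$
This extension of $\Delta$ is multiplicative and commutes with $\mathrm d$.

**Lemma 2.**

**(a)** *We have $\mathrm d\,\tau_j(\omega)=\tau_j(\mathrm d\omega)$.*

**(b)** *Let $e\in C^\infty(Y,M_l)$ be a projection, and let $P$ be its image under $p\Delta$, applied entrywise. Then*
$$\operatorname{tr}R_P^k=\sum_{j=0}^k\binom kj\,\tau_{k-j}\big(\operatorname{tr}R_e^j\big).$$

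**(c)** *There are closed forms $c_1,\dots,c_d$ on $X$, with $\deg c_i=2i$, such that*
$$\tau_j(\omega)=-\sum_{i=1}^d c_i\wedge\tau_{j-i}(\omega)\qquad\text{for all } j\ge d.$$

*Proof.* Since $p$ commutes with every $\Delta(f)$, its entries satisfy $p_{st}\,(f\circ g_s-f\circ g_t)=0$. So $g_s=g_t$ on the set where $p_{st}\ne0$. This set is open, so $g_s^*\omega=g_t^*\omega$ there too. It follows that $p$ commutes with $\Delta(\omega)$ for every form $\omega$. Differentiating this relation gives
$$\mathrm dp\,\Delta(\omega)=(-1)^{\deg\omega}\Delta(\omega)\,\mathrm dp.$$
In particular, $R$ commutes with every $\Delta(\omega)$.

Also, differentiating $p^2=p$ shows that $p\,(\mathrm dp)\,p=0$ and that the involution $2p-1$ anticommutes with $\mathrm dp$.

(a) We have $R^j=p(\mathrm dp)^{2j}$, so
$$\mathrm d\,\tau_j(\omega)-\tau_j(\mathrm d\omega)=\operatorname{tr}\big((\mathrm dp)^{2j+1}\Delta(\omega)\big).$$
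Conjugation by $2p-1$ changes the sign of the matrix on the right. Its trace is therefore zero.

(b) Put $E=\Delta(e)$, and write $p$ and $R$ also for $1_l\otimes p$ and $1_l\otimes R$. Then $P=pE$ and $\mathrm dP=E\,\mathrm dp+p\,\mathrm dE$. The two mixed terms in $P\,\mathrm dP\,\mathrm dP$ vanish, because $p\,(\mathrm dp)\,p=0$ and $E\,(\mathrm dE)\,E=0$. Hence
$$R_P=RE+p\,\Delta(R_e).$$
The two summands commute, so $R_P^k=\sum_j\binom kj R^{k-j}\Delta(R_e^j)$. Now take traces.

(c) In a local frame of the range of $p$, the curvature $R=pRp$ is a $d\times d$ matrix over the commutative ring of even forms. Its characteristic polynomial $t^d+c_1t^{d-1}+\dots+c_d$ does not depend on the frame, and the $c_i$ are closed by Chern–Weil theory. The Cayley–Hamilton theorem gives
$$R^d+c_1R^{d-1}+\dots+c_d\,p=0.$$
Multiply by $R^{j-d}\Delta(\omega)$ and take traces. ∎

## 4. Proof of the theorem

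Let $e_{ij}$ be the matrix units of $M_r$. The $r$ projections $\varphi(e_{ii})$ are equivalent and sum to $\varphi(1)$, so each has rank $d$. The corner embedding $f\mapsto fe_{11}$ is an isomorphism on $K_0$. We may therefore assume that $r=1$.

Since $\bigcup_m C(X,M_m)$ is dense in $C(X,\mathcal K)$, there is a partial isometry $v$ with $v^*v=\varphi(1)$ and $vv^*\in C(X,M_m)$ for some $m$. Replacing $\varphi$ by $v\varphi(\cdot)v^*$ and applying Lemma 1, we may assume that $\varphi=p\Delta$.

Let $\xi\in\widetilde K^0(Y)$. Write $\xi=[e]-[e']$, where $e$ and $e'$ are smooth projections of equal rank, and put
$$\omega_j=\operatorname{tr}R_e^j-\operatorname{tr}R_{e'}^j.$$
This is a closed $2j$-form on $Y$, and $\omega_0=0$. The class $\varphi_*\xi$ has rank $d\cdot\operatorname{rank}\xi=0$. By Bott periodicity and Lemma 2(b), it suffices to show that every term of
$$\sum_{j=1}^k\binom kj\,\tau_{k-j}(\omega_j)\tag{4}$$
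is exact. Let $1\le j\le k$.

* **Case $j>k-d$.** The hypothesis on $k$ says that $n\notin\{k-d+1,\dots,k\}$, so $j\ne n$. Then $H^{2j}(S^{2n})=0$, and $\omega_j$ is exact. By Lemma 2(a), so is $\tau_{k-j}(\omega_j)$.

* **Case $j\le k-d$.** By Lemma 2(c),
$$\tau_{k-j}(\omega_j)=-\sum_{i=1}^d c_i\wedge\tau_{k-j-i}(\omega_j).$$
Each $c_i$ is a closed form on $S^{2k}$ of degree $2i$, with $0<2i\le 2d<2k$, so it is exact. Each $\tau_{k-j-i}(\omega_j)$ is closed by Lemma 2(a). Hence the sum is exact.

Therefore $\varphi_*\xi=0$. ∎

## 5. Other domains

The same proof applies when the domain is not a sphere.

**Proposition.** *Let $Y$ be a closed connected smooth manifold, let $k,d\ge1$, and let $\varphi\colon C(Y)\to C(S^{2k},\mathcal K)$ be a homomorphism with $\varphi(1)$ of rank $d$. If $\xi\in K^0(Y)$ has rank zero and $\operatorname{ch}_j(\xi)=0$ for all positive $j$ with $k-d<j\le k$, then $\varphi_*\xi=0$.*

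*Proof.* Embed $Y$ in a Euclidean space, and choose $\varepsilon>0$ such that the $\varepsilon$-neighbourhood of $Y$ has a smooth retraction $\pi$ onto $Y$. In Step 1 of Lemma 1, require $|u_a(y)-y|<\varepsilon$ and put $g=\pi\circ G$. In the first case of Section 4, the form $\omega_j$ is now exact by hypothesis. Everything else is unchanged. ∎
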